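\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Supp}{Supp}

\title{Cones of Surfaces and Threefolds on Hilbert Schemes of Points on Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the effective cones in dimensions 2 and 3, and the nef cones in codimensions 2 and 3, are rational polyhedral on the Hilbert scheme of any number of points on any projective space. In (co)dimension 2, we prove the same for every Hilbert polynomial.
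\end{abstract}

\maketitle

\section{Introduction}
Cones of curves and divisors can often be found with the tools of birational geometry. The effective and nef cones of cycles of intermediate dimension \cite{FL} have no comparable theory, and they behave in unexpected ways already on abelian varieties \cite{DELV} and on blow ups of projective space \cite{CLO}. When they are known to be polyhedral, the reason is usually a large group action, as for spherical varieties \cite{FMSS} and for torus actions of complexity one \cite{N}.

Let $\PP^{r[n]}$ be the Hilbert scheme of $n$ points on the complex projective space $\PP^r$. For the plane, its cones of curves and of divisors are known for all $n$ \cite{LQZ,Hu}. In intermediate dimension, Ryan and Stathis \cite{RS} proved that $\Eff_k(\PP^{2[3]})$ and $\Nef^k(\PP^{2[3]})$ are polyhedral for $k=2,3$ and found their extremal rays. Moreland \cite{M} did the same for $\PP^{3[3]}$, and Ryan \cite{R} computed all of the cones of $\PP^{r[2]}$. These arguments use the fact that $\mathrm{PGL}(r+1)$ has finitely many orbits, which fails as soon as $n\geq4$. For large $r$ and $n$, the Hilbert scheme is also reducible and badly singular \cite{J}.

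We show that the finiteness statement of Ryan and Stathis nevertheless holds for every $n$ and every $r$.

\begin{thm}\label{thm:points}
For all $n,r\geq1$ and $k\leq3$, the cones $\Eff_k(\PP^{r[n]})$ and $\Nef^k(\PP^{r[n]})$ are rational polyhedral. In particular, every pseudoeffective class of dimension at most $3$ is effective.
\end{thm}

The full statement, Theorem \ref{thm:precise}, is given in Section \ref{sec:cones}. It holds with integer coefficients, identifies the generators as orbit closures, and bounds their degrees explicitly. Unlike \cite{RS,M}, we do not single out which generators are extremal. To our knowledge, polyhedrality in dimension $3$ was not known for any $n\geq4$, even on the plane.

For surfaces, the restriction to points is unnecessary.

\begin{thm}\label{thm:all}
For every $r$, every Hilbert polynomial $P$, and $k\leq2$, the cones $\Eff_k(\Hilb^P(\PP^r))$ and $\Nef^k(\Hilb^P(\PP^r))$ are rational polyhedral.
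\end{thm}

Our starting point is the principle of Hirschowitz \cite{Hi}, see also \cite{FMSS}, that an effective cycle degenerates to one which is invariant under a given connected solvable group. Gotzmann \cite{G2,G3} combined this with further deformations of ideals to study $1$-cycles on Hilbert schemes of space curves. The Borel subgroup of $\mathrm{GL}(r+1)$ is too small for our purpose, since its invariant surfaces can have unbounded degree. We use instead the Borel subgroup of the Grassmannian containing the Hilbert scheme. This group does not preserve the Hilbert scheme. However, a subvariety on which some of its elements act trivially can be moved inside the Hilbert scheme by others, which come from differential operators of higher order. These moves are versions, for whole subvarieties, of the deformations towards the lexicographic ideal used to connect points of the Hilbert scheme \cite{Ha,PS,L}.

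The paper is arranged as follows. Section \ref{sec:prelim} fixes notation for Grassmannians and cones of cycles. Section \ref{sec:criterion} reduces finite generation to a lower bound on the dimensions of certain orbits. Section \ref{sec:orbits} proves that bound. Section \ref{sec:cones} deduces the theorems.

\section{Preliminaries}\label{sec:prelim}
We work over $\CC$. Subvarieties are closed and irreducible.

\subsection{Hilbert schemes and Grassmannians}
Let $R=\CC[x_0,\dots,x_r]$ with $r\geq1$, and let $P$ be the Hilbert polynomial of a nonempty closed subscheme of $\PP^r$ other than $\PP^r$. For any other $P$, the Hilbert scheme has at most one point. We identify points of $\Hilb^P(\PP^r)$ with saturated ideals $I\subset R$. By Gotzmann \cite{G1}, there is an integer $d\geq1$ such that every such $I$ is generated in degrees at most $d$, and $I\mapsto I_d$ is a closed embedding of $\Hilb^P(\PP^r)$ into the Grassmannian $G$ of subspaces of codimension $q=P(d)$ in $R_d$. When $P=n$, we can and do take $d=n$. We put $N=\dim R_d$ and measure degrees in the Pl\"ucker embedding. On $\PP^{r[n]}$, this is the polarization by the determinant of the tautological bundle $\mathcal{O}(n)^{[n]}$.

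The torus $T=(\CC^*)^{r+1}$ acts on the monomials of $R_d$ by distinct characters. Its fixed points in $G$ are therefore the finitely many subspaces spanned by monomials.

\subsection{Raising operators}
An endomorphism of a finite dimensional vector space with an ordered basis is \emph{raising} if it sends each basis vector into the span of the strictly larger ones. The exponentials of the raising operators form the unitriangular group. Its orbits on a Grassmannian are the finitely many Schubert cells, so it has a dense orbit on every subvariety that it preserves.

Order the monomials of $R_d$ lexicographically with $x_0>\dots>x_r$, and let $\cU\subset\mathrm{GL}(R_d)$ be the unitriangular group. It is normalized by $T$. Write $\partial_l=\partial/\partial x_l$. The coordinate changes $\exp(tx_i\partial_l)$ with $i<l$ generate a connected subgroup $U\subset\cU$ which preserves the Hilbert scheme. The only fixed point of $U$ in $\PP^r$ is
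\[p=[0:\dots:0:1].\]

\subsection{Cones of cycles}
For a projective scheme $X$, let $N_k(X)$ be the space of real $k$-cycles modulo those on which all degree $k$ polynomials in Chern classes of vector bundles vanish \cite[Chapter 19]{F}. The classes of subvarieties generate the cone $\Eff_k(X)\subset N_k(X)$, and $\Nef^k(X)$ is the dual cone. For smooth $X$ these are the usual definitions.

Let $E_k(X)$ be the monoid of algebraic equivalence classes of effective $k$-cycles with integer coefficients. If $E_k(X)$ is finitely generated, then $\Eff_k(X)$ and $\Nef^k(X)$ are rational polyhedral, and in particular $\Eff_k(X)$ is closed.

We use the following facts about Chow forms, see \cite[I.3]{K}. An effective $k$-cycle $z$ on $G$ is determined by its Chow form $F_z$, a polynomial defined up to scalar. The assignment $z\mapsto[F_z]$ is $\mathrm{GL}(R_d)$-equivariant, and $F_{z+z'}=F_zF_{z'}$. The cycles of a given degree supported on a closed subset $X\subset G$ form a projective algebraic set. Cycles in one connected component of this set are algebraically equivalent on $X$, and cycles on one rational curve in it are rationally equivalent on $X$. Hence effective cycles of bounded degree represent finitely many elements of $E_k(X)$.

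\section{A criterion for finite generation}\label{sec:criterion}
In this section, $X\subset G$ is any closed $T$-stable subset. We call a subvariety $V\subset X$ \emph{settled} in $X$ if it is $T$-stable and, for every raising operator $\theta$ on $R_d$,
\[\exp(t\theta)V\subset X\text{ for all }t\in\CC\quad\Longrightarrow\quad\exp(t\theta)V=V\text{ for all }t\in\CC.\]
Let $\cU_V$ be the stabilizer of $V$ in $\cU$. It is unipotent, hence connected. Let $s(V)$ be the largest dimension of an orbit of $\cU_V$ on $V$.

\begin{lem}\label{lem:settle}
Every effective $k$-cycle on $X$ is rationally equivalent to a sum of settled subvarieties.
\end{lem}

\begin{proof}
Choose a one-parameter subgroup $\lambda$ of $T$ whose weights on the monomials of $R_d$ increase strictly with the lexicographic order. A raising operator then strictly increases $\lambda$-weights in every representation of $\mathrm{GL}(R_d)$. Let $w(z)$ be the largest $\lambda$-weight occurring in $F_z$. It is additive in $z$ and takes finitely many values on cycles of a given degree.

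Among the effective cycles in the given rational equivalence class, choose $z$ with $w(z)$ maximal. Replacing $z$ by $\lim_{t\to\infty}\lambda(t)z$ replaces $F_z$ by its part of weight $w(z)$. Taking further limits under the $r+1$ factors of $T$ in turn, we make $z$ fixed by $T$ without changing its class or its weight. Every component $V$ of $z$ is then $T$-stable, so $F_V$ is a weight vector.

Suppose that $\theta$ is raising, that $\exp(t\theta)V\subset X$ for all $t$, and that this family is not constant. Then $\theta F_V\neq0$. Let $m\geq1$ be maximal with $\theta^mF_V\neq0$. The limit of $\exp(t\theta)V$ as $t\to\infty$ is an effective cycle on $X$ with Chow form $\theta^mF_V$. It is rationally equivalent to $V$ and has larger weight. Substituting it for $V$ in $z$ contradicts the maximality of $w(z)$.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $V\subset G$ be a $T$-stable subvariety of dimension $k$ with $s(V)\geq k-1$. Then the solvable group $\Gamma=T\ltimes\cU_V$ has a dense orbit on $V$, the variety $V$ is rational, and
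\[\deg V\leq k!\,(qN)^k.\]
If $s(V)=k$, then $V$ is the closure of the $\cU_V$-orbit of a $T$-fixed point.
\end{lem}

\begin{proof}
We first note that a $\cU_V$-orbit which is also a $\Gamma$-orbit contains a $T$-fixed point. Indeed, the stabilizer in $\Gamma$ of one of its points surjects onto $T$. It therefore contains a maximal torus of $\Gamma$, and this torus is conjugate to $T$. If $s(V)=k$, this applies to the dense $\cU_V$-orbit and gives the last claim.

Suppose that $s(V)=k-1$ and that $\Gamma$ has no dense orbit. The $\cU_V$-orbits of dimension $k-1$ fill a dense open $\Gamma$-stable subset of $V$, so there are infinitely many of them. A $\Gamma$-orbit in this subset is irreducible of dimension $k-1$, so it is a single $\cU_V$-orbit. This gives infinitely many $T$-fixed points in $G$, which is impossible. Thus $\Gamma$ has a dense orbit $\Gamma x$ in both cases. A homogeneous space of a connected solvable linear group is rational \cite{Ro}, so $V$ is rational.

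The Lie algebra of $\Gamma$ is spanned by those of the factors of $T$ and of the subgroups $\exp(t\theta)\subset\cU_V$. Choose $k$ of these subgroups, $g_1,\dots,g_k$, whose tangent vectors at $x$ form a basis of $T_xV$. Then
\[(t_1,\dots,t_k)\longmapsto g_1(t_1)\cdots g_k(t_k)x\]
dominates $V$. Up to a scalar factor, $g_i(t)$ acts on $R_d^*$ by a matrix of polynomials in $t$ of degree at most $N$, since $\theta^N=0$ and $d\leq N$. The Pl\"ucker coordinates are $q\times q$ minors, so they have degree at most $qN$ in each $t_i$. Hence $V$ is a linear projection of the Segre--Veronese embedding of $(\PP^1)^k$ of multidegree $(qN,\dots,qN)$, whose degree is $k!\,(qN)^k$.
\end{proof}

Together, the two lemmas give our criterion.

\begin{lem}\label{lem:criterion}
If every settled $k$-dimensional subvariety $V\subset X$ has $s(V)\geq k-1$, then $E_k(X)$ is finitely generated.\qed
\end{lem}

Invariance under the Borel subgroup $TU$ alone gives no degree bound. For example, let $r=2$ and give the local coordinates $x_0/x_2$ and $x_1/x_2$ at $p$ the weights $2$ and $1$. A hyperplane in the span of the four monomials of weight $6$, together with all monomials of larger weight, spans an ideal of colength $13$. These ideals form a $\PP^3\subset\PP^{2[13]}$ on which $U$ acts trivially and $T$ acts through $\CC^*$ with weights $0,1,2,3$. In the corresponding coordinates, all of the surfaces $y_1^{2m+1}y_3=y_0^my_2^{m+2}$ are Borel invariant.

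\section{Settled subvarieties and their orbits}\label{sec:orbits}
In this section, we show that a settled subvariety of $\PP^{r[n]}$ with $s(V)\leq1$ has dimension at most one. We begin with a construction valid for all Hilbert polynomials. We then treat separately the schemes whose support moves and the schemes supported at $p$. Both constructions rest on the identity
\begin{equation}\label{eqn:ad}
\exp(-t\theta)\,y\,\exp(t\theta)=\sum_{m\geq0}\frac{(-t)^m}{m!}\ad(\theta)^m(y).
\end{equation}
It shows that $\exp(t\theta)$ carries a submodule to a submodule as soon as all the operators $\ad(\theta)^m(y)$, with $y$ a variable, preserve that submodule.

\subsection{Differential operators along a hyperplane}
Let $\cD=R[\partial_1,\dots,\partial_r]$ be the ring of differential operators not involving $\partial_0$, and let $\cD_j$ consist of those of order at most $j$. The element $x_0$ is central, and $[\cD_i,\cD_j]\subset\cD_{i+j-1}$. An operator of degree zero in $x_0\cD$ increases the exponent of $x_0$, so it is raising.

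We say that $I\in\Hilb^P(\PP^r)$ has \emph{level} $j$ if $x_0\cD_jI\subset I$. Every ideal has level $0$.

\begin{lem}\label{lem:level}
Suppose that $I$ has level $j$, and let $\theta\in x_0\cD_{j+1}$ have degree zero. Then $\exp(t\theta)I_d$ lies in $\Hilb^P(\PP^r)$ for all $t$.
\end{lem}

\begin{proof}
By induction on $m$, we have $\ad(\theta)^m(x_l)\in x_0^m\cD_{mj}$. For $m\geq1$, every element of $x_0^m\cD_{mj}$ is a sum of products of $m$ elements of $x_0\cD_j$, so it preserves $I$. By \eqref{eqn:ad}, $\exp(t\theta)I$ is a homogeneous ideal with the same Hilbert function as $I$. The degree $d$ part of its saturation has codimension $q$, so it equals $\exp(t\theta)I_d$.
\end{proof}

If these operators fail to move an ideal, then its level goes up and we can repeat the construction. Put $R'=\CC[x_1,\dots,x_r]$.

\begin{prop}\label{prop:tower}
Let $V$ be settled in $\Hilb^P(\PP^r)$. Suppose that, for $\theta\in x_0\cD$ of degree zero, the group $\exp(t\theta)$ fixes $V$ pointwise whenever it preserves $V$. Then every $I\in V$ has the form $x_0^a\,(x_0,J)$, where $a\geq0$ and $J\subset R'$ is a nonzero homogeneous ideal.
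\end{prop}

\begin{proof}
Assume that every $I\in V$ has level $j$. Let $D=x_0\partial^b$, where $\partial^b$ is a monomial of degree $j+1$ in $\partial_1,\dots,\partial_r$. For $f\in R_j$, Lemma \ref{lem:level} applies to $\theta=fD$. Since $V$ is settled, $\exp(t\theta)$ preserves $V$, and so it fixes $V$ pointwise. Thus $R_jD(I_d)\subset I$ for every $I\in V$.

As $[D,R]\subset x_0\cD_j$, the operator $D$ induces an $R$-linear map $I\to R/I$. We have just seen that it vanishes on $R_jI_d$, which generates $I$ in large degrees. Its image has finite length, and is therefore zero because $I$ is saturated. Hence $I$ has level $j+1$. By induction, $x_0\cD I\subset I$ for all $I\in V$.

Let $a$ be maximal with $I\subset(x_0^a)$, and choose a homogeneous $x_0^ag\in I$ with $g\notin(x_0)$. Some monomial $x^b$ in $x_1,\dots,x_r$ occurs in $g$, and $\partial^bg$ is a nonzero constant. Applying $x_0\partial^b$ to $x_0^ag$ gives $x_0^{a+1}\in I$, which proves the claim.
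\end{proof}

\subsection{Schemes with moving support}
Let $\PP^{r[n]}_p\subset\PP^{r[n]}$ be the punctual Hilbert scheme, that is, the closed set of schemes supported at $p$. It is stable under $T$ and $U$.

\begin{prop}\label{prop:moving}
Let $r\geq2$, and let $V$ be settled in $\PP^{r[n]}$ with $s(V)\leq1$. If $V\not\subset\PP^{r[n]}_p$, then every $Z\in V$ is a subscheme of the hyperplane $\{x_0=0\}$.
\end{prop}

\begin{proof}
Since $V$ is settled, $U\subset\cU_V$. The group $U$ contains the translations of the affine space $\{x_0\neq0\}$, and a finite scheme meeting that affine space has an orbit of dimension $r\geq2$ under them. Hence every $Z\in V$ is supported on $\{x_0=0\}$.

We check the hypothesis of Proposition \ref{prop:tower}. Suppose that $\theta\in x_0\cD$ has degree zero and that $\exp(t\theta)$ preserves $V$. As $\exp(t\theta)$ is the identity modulo $x_0$, the schemes $Z_t=\exp(t\theta)Z\in V$ all have the same intersection with the hyperplane. They therefore have the same support.

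Take $Z$ in the dense open set $V\setminus\PP^{r[n]}_p$. The connected group $U$ fixes no point other than $p$, so it does not preserve the finite set $\Supp Z$. Thus $\cU_VZ$ is an irreducible curve, and the schemes on it supported in $\Supp Z$ form a proper closed subset, hence a finite one. The family $Z_t$ lies in this finite set, so it is constant. By density, $\exp(t\theta)$ fixes $V$ pointwise.

Each ideal in $V$ is now of the form $x_0^a(x_0,J)$. It defines a finite scheme and $r\geq2$, so $a=0$.
\end{proof}

\subsection{Schemes supported at one point}
Here the support does not detect the orbits, and we find them by a local construction instead.

\begin{prop}\label{prop:punctual}
Let $V\subset\PP^{r[n]}_p$ be settled in $\PP^{r[n]}_p$. If $s(V)\leq1$, then $\dim V\leq1$.
\end{prop}

\begin{proof}
Put $u_l=x_{l-1}/x_r$, $A=\CC[u_1,\dots,u_r]$, and $\fm=(u_1,\dots,u_r)$. Then $R_n$ is the space $A_{\leq n}$ of polynomials of degree at most $n$, ordered lexicographically with $u_1>\dots>u_r>1$. A point of $\PP^{r[n]}_p$ is an ideal $\fa\supset\fm^n$ of colength $n$, and its image in $G$ is $\fa\cap A_{\leq n}$.

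Let $\fa^+$ be the sum and $\fa^-$ the intersection of the ideals in $V$. They are $T$-stable, hence monomial. The $A$-module $M=\fa^+/\fa^-$ has an ordered basis consisting of the monomials in $\fa^+\setminus\fa^-$. For such a monomial $v$, write $v^*$ for the dual coordinate. We regard the points of $V$ as submodules $K=\fa/\fa^-$ of $M$. By the definition of $\fa^\pm$ and the irreducibility of $V$, the set
\[V^\circ=\{K\in V:\ v\notin K\text{ and }v^*(K)\neq0\text{ for every basis monomial }v\}\]
is open and dense. By density,
\begin{equation}\label{eqn:span}
\sum_{K\in V^\circ}K=M\qquad\text{and}\qquad\bigcap_{K\in V^\circ}K=0.
\end{equation}

Call a raising operator $\theta$ on $M$ \emph{admissible} if $\exp(t\theta)K$ is a submodule for all $t$ and all $K\in V^\circ$. Extend such a $\theta$ to $R_n$ by zero on the remaining monomials. Then $\exp(t\theta)V\subset\PP^{r[n]}_p$, so $\exp(t\theta)\in\cU_V$. Every $A$-linear raising operator is admissible.

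If $\fm M=0$, then every raising operator on $M$ is admissible. In that case $V$ is a Schubert variety in a Grassmannian of $M$, and $\dim V=s(V)\leq1$. We assume from now on that $\fm M\neq0$ and reach a contradiction in four steps.

\smallskip
\emph{Step 1: the orbits are lines.} Choose a basis monomial $a\notin\fm M$ with $\fm a\neq0$. Let $c$ be a monomial multiple of $a$ which is nonzero in $M$ and has the largest possible degree. Then $c>a$, $c\in\fm M$, and $\fm c=0$. The operator $\tau(y)=a^*(y)c$ is raising and $A$-linear, so it is admissible. For $K\in V^\circ$, set
\[K'=K\cap\ker a^*\qquad\text{and}\qquad K''=K+\CC c.\]
Then $\dim K''/K'=2$, and
\begin{equation}\label{eqn:kill}
\fm K''=\fm K\subset K\cap\fm M\subset K'.
\end{equation}
If $g\in K$ has $a^*(g)=1$, then $\exp(t\tau)K=K'+\CC(g+tc)$. Since $s(V)\leq1$, the closure of the orbit $\cU_VK$ is exactly the pencil of subspaces between $K'$ and $K''$. The group $\cU_V$ preserves the intersection and the sum of the members of this pencil. Therefore \emph{every admissible operator preserves $K'$ and $K''$ for all $K\in V^\circ$.}

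\smallskip
\emph{Step 2: the module $M$ is killed by $\fm^2$.} The Euler operators $\varepsilon_l=u_l\,\partial/\partial u_l$ act diagonally on $M$. For a polynomial $h$ in $\varepsilon=(\varepsilon_1,\dots,\varepsilon_r)$, we have $h(\varepsilon)u^\alpha=u^\alpha h(\varepsilon+\alpha)$. We claim that every operator $u_lh(\varepsilon)$ preserves $K'$ and $K''$ for all $K\in V^\circ$.

For constant $h$ this follows from \eqref{eqn:kill}. Assume the claim for degrees at most $j$, and consider the raising operator $\theta=u_lh(\varepsilon)$ with $\deg h=j+1$. In the formula
\[[u_lh(\varepsilon),u^\alpha f(\varepsilon)]=u_lu^\alpha\bigl(h(\varepsilon+\alpha)f(\varepsilon)-f(\varepsilon+e_l)h(\varepsilon)\bigr),\]
where $e_l$ is the $l$-th unit vector, the terms of top degree cancel. Hence, for $m\geq1$,
\[\ad(\theta)^m(u_i)=u_i\,u_l^mf_m(\varepsilon)\qquad\text{with }\deg f_m\leq mj.\]
A polynomial of degree at most $mj$ is a sum of products of $m$ polynomials of degree at most $j$. Since shifting the argument preserves degree, $u_l^mf_m(\varepsilon)$ is a sum of products of $m$ operators covered by the inductive hypothesis. It therefore preserves $K''$. By \eqref{eqn:kill},
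\[\ad(\theta)^m(u_i)K\subset u_iK''\subset K.\]
So $\theta$ is admissible by \eqref{eqn:ad}, and Step 1 completes the induction.

Now let $v$ be a basis monomial with $u_lv\neq0$. Choosing $h$ so that $h(\varepsilon)$ is the projection onto $v$, we see that $y\mapsto v^*(y)u_lv$ preserves $K'$ and $K''$. As $v^*(K)\neq0$, we get $u_lv\in K''$. As $u_lv\notin K$, we get $v^*(K')=0$. Letting $v$ and $l$ vary gives
\begin{equation}\label{eqn:layers}
\fm M\subset K''\qquad\text{and}\qquad\fm K'=0.
\end{equation}
By \eqref{eqn:kill}, $\fm^2M$ lies in every $K\in V^\circ$, so $\fm^2M=0$ by \eqref{eqn:span}.

\smallskip
\emph{Step 3: an admissible operator $\theta$ which preserves $\fm M$ satisfies $\theta u_i=u_i\theta=0$ for all $i$.} We have $c\in\fm M\subset K''\cap\ker a^*=K'+\CC c$. Thus both quotients of the flag
\[K'\subset K'+\fm M\subset K''\]
are one-dimensional. The nilpotent operator $\theta$ preserves this flag, so $\theta(\fm M)\subset K'$ and $\theta(K'')\subset K'+\fm M$. By \eqref{eqn:span}, the first inclusion gives $\theta(\fm M)=0$. The second, together with \eqref{eqn:layers} and $\fm^2M=0$, gives $\fm\,\theta(K)=0$ for all $K\in V^\circ$. Hence $\fm\,\theta(M)=0$ by \eqref{eqn:span}.

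\smallskip
\emph{Step 4: the contradiction.} For $l<r$, let $\delta=u_l\,\partial/\partial u_r$. The coordinate changes $\exp(t\delta)$ lie in $U$, so they preserve $V$ and hence $\fa^\pm$. Thus $\delta$ induces an admissible operator on $M$, and it preserves $\fm M$ because $[\delta,\fm]\subset\fm$. By Step 3, $u_l=[\delta,u_r]$ acts as zero on $M$.

Only $u=u_r$ can now act nontrivially, and $u^2=0$ on $M$. In particular, $c=ua$. If $a$ were the only basis monomial not killed by $u$, then $c=ug\in K$, which is false. So there are basis monomials $a_1<a_2$ with $ua_1$ and $ua_2$ nonzero. Define $\sigma$ by
\[\sigma(a_1)=a_2,\qquad\sigma(ua_1)=ua_2,\]
and by zero on all other basis monomials. This operator is raising. It is $A$-linear, since $M$ is a direct sum of monomial Jordan blocks of size at most two and $\sigma$ maps one block isomorphically onto another. It is therefore admissible and preserves $\fm M$. But $\sigma u\neq0$, contrary to Step 3.
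\end{proof}

\subsection{The bound on orbits}
The two cases combine to give the estimate we need.

\begin{prop}\label{prop:key}
Let $X$ be $\PP^{r[n]}$ or $\PP^{r[n]}_p$. If $V$ is settled in $X$ and $\dim V\geq2$, then $s(V)\geq2$.
\end{prop}

\begin{proof}
If $V\subset\PP^{r[n]}_p$, then $V$ is settled in $\PP^{r[n]}_p$, and Proposition \ref{prop:punctual} applies. Otherwise $X=\PP^{r[n]}$, and we use induction on $r$. For $r=1$ we have $X=G$, so $V$ is $\cU$-stable and $s(V)=\dim V$.

Let $r\geq2$ and suppose that $s(V)\leq1$. By Proposition \ref{prop:moving}, $V$ lies in the Hilbert scheme of the hyperplane $\{x_0=0\}$. Its points are of the form $I_n=x_0R_{n-1}\oplus J_n$ with $J_n\subset R'_n$. A raising operator on $R'_n$ extends by zero on $x_0R_{n-1}$ to a raising operator on $R_n$. It follows that $V$ is also settled in the Hilbert scheme of the hyperplane, and that its invariant $s(V)$ computed there is at most one. This contradicts the inductive hypothesis.
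\end{proof}

\section{The nef and effective cones}\label{sec:cones}
We can now prove both theorems of the introduction in a stronger, integral form. The first statement contains Theorem \ref{thm:points}.

\begin{thm}\label{thm:precise}
Let $X$ be $\PP^{r[n]}$ or $\PP^{r[n]}_p$, and let $k\leq3$. Every effective $k$-cycle on $X$ is rationally equivalent to a sum of rational subvarieties $V$ with
\[\deg V\leq k!\left(n\binom{n+r}{r}\right)^k.\]
Each $V$ is the closure of an orbit of a connected group of triangular automorphisms of $R_n$. For $k=2$, it is the closure of the orbit of a monomial ideal under a unipotent such group. Consequently, $E_k(X)$ is finitely generated, and $\Eff_k(X)$ and $\Nef^k(X)$ are rational polyhedral.
\end{thm}

\begin{proof}
By Lemma \ref{lem:settle}, it suffices to consider a settled $V$ of dimension $k$. The inequality $s(V)\geq k-1$ is trivial for $k\leq1$. For $k=2,3$ it follows from Proposition \ref{prop:key}, which gives $s(V)=k$ when $k=2$. Now apply Lemmas \ref{lem:orbit} and \ref{lem:criterion} with $q=n$ and $N=\binom{n+r}{r}$.
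\end{proof}

On $\PP^{2[n]}$, rational and numerical equivalence agree \cite{ES}. So the effective classes form finitely generated submonoids of the Chow groups $A_2(\PP^{2[n]})$ and $A_3(\PP^{2[n]})$.

The second statement contains Theorem \ref{thm:all}.

\begin{thm}
For every $r$ and $P$ and every $k\leq2$, the monoid $E_k(\Hilb^P(\PP^r))$ is generated by the classes of finitely many rational subvarieties.
\end{thm}

\begin{proof}
For $k\leq1$, this follows from Lemmas \ref{lem:settle} and \ref{lem:orbit}. For $k=2$, we use induction on $r$. The Hilbert schemes of $\PP^1$ are projective spaces, so let $r\geq2$.

The monoid is generated by settled surfaces $V$. By Lemma \ref{lem:orbit}, those with $s(V)\geq1$ are rational and give finitely many classes. If $s(V)=0$, then the connected group $\cU_V$ fixes $V$ pointwise. By Proposition \ref{prop:tower}, every $I\in V$ is then of the form $x_0^a(x_0,J)$ with $J\neq0$. Such an ideal gives an exact sequence
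\[0\to(R'/J)(-a)\to R/I\to R/(x_0^a)\to0.\]
The Hilbert polynomial $P'$ of $R'/J$ has degree less than $r-1$. Hence $a/(r-1)!$ is the coefficient of $t^{r-1}$ in $P(t)$, and both $a$ and $P'$ depend only on $P$. The same sequence shows that $J\mapsto x_0^a(x_0,J)$ takes flat families to flat families. It defines an injective morphism
\[\iota:\Hilb^{P'}(\PP^{r-1})\to\Hilb^P(\PP^r)\]
whose image contains every settled surface with $s(V)=0$. In characteristic zero, each such surface is the birational image under $\iota$ of a surface in the source. Its class therefore lies in $\iota_*E_2(\Hilb^{P'}(\PP^{r-1}))$, which by induction is generated by finitely many rational surfaces.
\end{proof}

For fourfolds in $\PP^{r[n]}$, the criterion would need $s(V)\geq3$, and for threefolds in an arbitrary Hilbert scheme it would need $s(V)\geq2$. Our arguments give neither bound, and we do not decide those two cases.

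\end{document}
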